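# A short proof of the Sobolev threshold for fractional Brownian currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flandoli, Gubinelli and Russo showed that the current of a $d$-dimensional fractional Brownian motion with Hurst index $H>1/4$ lies in the Sobolev space of order $-\alpha$ for $\alpha>d/2-1+1/(2H)$. Below this threshold, the mean square norm of its regularizations diverges. We give a short, self-contained proof. The second moment of each Fourier mode can only increase when the integrator is replaced by an independent copy. After this replacement, it can only increase when the regularization scale is halved. It therefore suffices to compute one limit, which takes one integration by parts. The same computation constructs the stochastic integral.

## 1. The theorem

Let $X$ be a fractional Brownian motion (fBm) in $\mathbb R^d$, $d\ge1$, with Hurst index $H$, and fix $T>0$. We treat two cases together:

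$$
\begin{aligned}
&\text{symmetric:} && D_\varepsilon X_t=\frac{X_{t+\varepsilon}-X_{t-\varepsilon}}{2\varepsilon}, && \tfrac14<H<1;\\
&\text{forward:} && D_\varepsilon X_t=\frac{X_{t+\varepsilon}-X_t}{\varepsilon}, && \tfrac12\le H<1.
\end{aligned}
$$

As in [1], set $X_t=0$ for $t<0$. The regularized current, acting on vector fields $\varphi$, and its Fourier transform are

$$
\xi_\varepsilon(\varphi)=\int_0^T\varphi(X_t)\cdot D_\varepsilon X_t\,dt,
\qquad
\hat\xi_\varepsilon(k)=\int_0^Te^{ik\cdot X_t}D_\varepsilon X_t\,dt .
$$

The symmetric or forward integral $I(\varphi)$ is by definition the limit in probability of $\xi_\varepsilon(\varphi)$ as $\varepsilon\to0$.

Put $\langle k\rangle=(1+|k|^2)^{1/2}$ and $m_\alpha(dk)=(2\pi)^{-d}\langle k\rangle^{-2\alpha}dk$. The squared norm of $\xi_\varepsilon$ in the Sobolev space $H_2^{-\alpha}=(H_2^\alpha)'$ is

$$
Z_{\alpha,\varepsilon}=\int_{\mathbb R^d}|\hat\xi_\varepsilon(k)|^2\,m_\alpha(dk)\in[0,\infty].
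$$

In [1] this quantity is written as a double integral of the Bessel kernel. The appendix checks that the two expressions agree.

**Theorem.** *Let $\alpha_H=\frac d2-1+\frac1{2H}$. In both cases the following hold.*

**(a)** *If $\alpha>\alpha_H$, then $\sup_{\varepsilon>0}EZ_{\alpha,\varepsilon}<\infty$, and $\xi_\varepsilon$ converges in $L^2(\Omega;H_2^{-\alpha})$ to a limit $\xi$. In particular, for every $\varphi\in H_2^\alpha$ the integral $I(\varphi)$ exists and equals $\xi(\varphi)$ almost surely. That is, $\xi$ is a pathwise redefinition of $I$.*

**(b)** *If $\alpha<\alpha_H$, then $EZ_{\alpha,\varepsilon}\to\infty$ as $\varepsilon\to0$. More precisely,*

$$
\liminf_{\varepsilon\to0}\ \varepsilon^{2H(\alpha_H-\alpha)}EZ_{\alpha,\varepsilon}>0 .
$$

### Previous work

The uniform bound, the pathwise redefinition and the divergence make up the main theorem of Flandoli, Gubinelli and Russo [1, Section 3]. Their separate results on Brownian motion in $H_p^\alpha$, $p\ne2$, are not our subject. Their proof uses:

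- pointwise estimates on the Bessel kernel $K_\alpha$, on $K_\alpha(0)-K_\alpha$ and on $\Delta K_\alpha$;
- Wick's formula for this singular kernel;
- pointwise covariance estimates, uniform in $\varepsilon$;
- separate arguments for $H>1/2$ and $H\le1/2$, the second with a subtraction on the diagonal;
- a weak compactness argument, together with the existence of $I(\varphi)$, quoted in the symmetric case from the Malliavin calculus of [2].

Studying currents one Fourier mode at a time is due to Flandoli, Gubinelli, Giaquinta and Tortorelli [3]. Nualart, Rovira and Tindel [4] used Fourier analysis for fBm vortex filaments with $H>1/2$. The closest antecedent of our argument is [1, Section 5], which applies Wick's formula in Fourier variables to the divergence-free part of the current in $d=3$. That argument still needs the uniform covariance estimates, the case distinction and the subtraction.

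Flandoli and Tudor [5] treat Skorohod currents, which are different objects, by chaos expansion. For $1/4<H<1/2$ and a fixed sufficiently Hölder continuous $\varphi$, Stratonovich integrals are constructed by stochastic sewing in [6] and through an isometry formula in [7]. Like [7], we obtain convergence from mixed second moments. I know of no proof of the full theorem other than that of [1].

### What is new

We keep the Fourier transform and Wick's formula, the latter only for an exponential. The new ingredients are the two comparisons in Steps 1 and 2 below. They replace the kernel estimates and the uniform covariance estimates, and they treat all $H$ at once. We use no compactness argument and no result from stochastic calculus.

The proof also gives more than is stated in [1]: strong convergence in (a), the rate in (b), and an exact formula that settles the endpoint $\alpha=\alpha_H$ for $d\ge2$ (Remark 1).

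Throughout, $C$ denotes constants depending only on $d,H,T$.

## 2. The second moment of a Fourier mode

Enlarging the probability space if necessary, we now extend $X$ to negative times as a two-sided fBm. Let

$$
J_\varepsilon(k)=\int_0^Te^{ik\cdot X_t}D_\varepsilon X_t\,dt
$$

be computed with this extension. It differs from $\hat\xi_\varepsilon(k)$ by a boundary term, which is handled in Section 4.

For a centered Gaussian vector $(G,U,U')$,

$$
E[e^{iG}UU']=e^{-EG^2/2}\big(E[UU']-E[UG]\,E[U'G]\big). \tag{1}
$$

To see this, apply $\partial_u\partial_v$ at $u=v=0$ to $Ee^{i(G+uU+vU')}=e^{-E(G+uU+vU')^2/2}$.

Put $\gamma(r)=\frac12|r|^{2H}$. Let $B$ be a scalar two-sided fBm independent of $X$, so that

$$
E[B_tB_s]=\gamma(t)+\gamma(s)-\gamma(t-s).
$$

Let $A_\varepsilon f(r)$ and $A_\varepsilon^*f(r)$ be the averages of $f(r+h)$ and $f(r-h)$, respectively. Here $h$ ranges over $[-\varepsilon,\varepsilon]$ in the symmetric case and over $[0,\varepsilon]$ in the forward case. Thus $D_\varepsilon f=(A_\varepsilon f)'$ for continuous $f$, and $D_\varepsilon\gamma=A_\varepsilon\gamma'$. With $r=t-s$, the covariance of $B$ gives

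$$
\begin{aligned}
a_\varepsilon(r)&:=E[D_\varepsilon B_t\,(B_t-B_s)]=D_\varepsilon\gamma(r)-D_\varepsilon\gamma(0),\\
b_\varepsilon(r)&:=E[D_\varepsilon B_s\,(B_t-B_s)]=D_\varepsilon\gamma(0)-D_\varepsilon\gamma(-r),\\
c_{\varepsilon,\delta}(r)&:=E[D_\varepsilon B_t\,D_\delta B_s]=(A_\varepsilon A_\delta^*\gamma')'(r).
\end{aligned}
$$

Fix $k$ and set $w(r)=(T-|r|)\,e^{-|k|^2\gamma(r)}$ for $|r|\le T$. Apply (1) with

$$
G=k\cdot(X_t-X_s),\qquad U=D_\varepsilon X_t^j,\qquad U'=D_\delta X_s^j .
$$

Summing over $j$ and integrating over $s,t\in[0,T]$ gives

$$
E\big[J_\varepsilon(k)\cdot\overline{J_\delta(k)}\big]=d\,V_{\varepsilon,\delta}-W_{\varepsilon,\delta}, \tag{2}
$$

where

$$
V_{\varepsilon,\delta}=\int_{-T}^Tw\,c_{\varepsilon,\delta}\,dr,
\qquad
W_{\varepsilon,\delta}=|k|^2\int_{-T}^Tw\,a_\varepsilon b_\delta\,dr .
$$

## 3. The main estimate

**Proposition.** *For each $k$, $J_\varepsilon(k)$ converges in $L^2(\Omega)$ as $\varepsilon\to0$, and*

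$$
\sup_{\varepsilon>0}E|J_\varepsilon(k)|^2\le C\langle k\rangle^{1/H-2}.
$$

**Proof.** *Step 1: pass to an independent integrator.* We have $a_\varepsilon b_\varepsilon\ge0$. Indeed, in the symmetric case $D_\varepsilon\gamma$ is odd, so $a_\varepsilon=b_\varepsilon$. In the forward case $\gamma$ is convex, so $D_\varepsilon\gamma$ is nondecreasing. Then $a_\varepsilon(r)$ and $b_\varepsilon(r)$ are both nonnegative for $r\ge0$ and both nonpositive for $r\le0$.

Hence $W_{\varepsilon,\varepsilon}\ge0$, and (2) gives

$$
E|J_\varepsilon(k)|^2\le d\,V_{\varepsilon,\varepsilon}.
$$

By the independence of $B$ and $X$,

$$
V_{\varepsilon,\varepsilon}=E\Big|\int_0^Te^{ik\cdot X_t}D_\varepsilon B_t\,dt\Big|^2. \tag{3}
$$

*Step 2: halve the scale.* Splitting an increment at its midpoint gives

$$
D_\varepsilon B_t=\tfrac12\big(D_{\varepsilon/2}B_{t+\varepsilon/2}+D_{\varepsilon/2}B_{t+h}\big),
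$$

with $h=-\varepsilon/2$ in the symmetric case and $h=0$ in the forward case. The process $D_{\varepsilon/2}B$ is stationary and independent of $X$. So the integral in (3) is the average of two random variables, each with second moment $V_{\varepsilon/2,\varepsilon/2}$. By convexity,

$$
V_{\varepsilon,\varepsilon}\le V_{\varepsilon/2,\varepsilon/2}. \tag{4}
$$

*Step 3: compute the limit.* The hypothesis $H>1/4$ says exactly that $\gamma'\in L^2_{\rm loc}(\mathbb R)$. Since translations are continuous in $L^2$, both $A_\varepsilon\gamma'$ and $A_\varepsilon A_\delta^*\gamma'$ tend to $\gamma'$ in $L^2(-T,T)$ as $\varepsilon,\delta\to0$.

The function $w$ is absolutely continuous, vanishes at $\pm T$, and has $w'\in L^2(-T,T)$. Integrating by parts,

$$
V_{\varepsilon,\delta}=-\int_{-T}^Tw'\,A_\varepsilon A_\delta^*\gamma'\,dr
\ \longrightarrow\ -\int_{-T}^Tw'\gamma'\,dr=:V(k).
$$

Explicitly,

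$$
V(k)=2\int_0^T\Big(\gamma'(r)+|k|^2(T-r)\gamma'(r)^2\Big)e^{-|k|^2\gamma(r)}\,dr. \tag{5}
$$

Step 1 and iteration of (4) now give $E|J_\varepsilon(k)|^2\le d\,V(k)$ for every $\varepsilon>0$. The function $V$ is bounded on $|k|\le1$. For $|k|\ge1$, the substitution $r=|k|^{-1/H}u$ gives

$$
V(k)\le2|k|^{-2}+2T|k|^{1/H-2}\int_0^\infty\gamma'(u)^2e^{-\gamma(u)}du\le C|k|^{1/H-2}.
$$

This proves the bound.

For the convergence, note that $D_\varepsilon\gamma(0)$ equals $0$ in the symmetric case and $\frac12\varepsilon^{2H-1}$ in the forward case. In either case it has a finite limit $\kappa$. Thus $a_\varepsilon\to\gamma'-\kappa$ and $b_\delta\to\gamma'+\kappa$ in $L^2(-T,T)$, so $W_{\varepsilon,\delta}$ also converges. The inner product (2) therefore has a limit as $\varepsilon,\delta\to0$. Expanding the square shows that $E|J_\varepsilon(k)-J_\delta(k)|^2\to0$. ∎

## 4. Proof of the theorem

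### The boundary term

Write $\hat\xi_\varepsilon=J_\varepsilon+R_\varepsilon$. In the forward case $R_\varepsilon=0$. In the symmetric case

$$
R_\varepsilon(k)=\frac1{2\varepsilon}\int_0^\tau e^{ik\cdot X_t}X_{t-\varepsilon}\,dt,
\qquad \tau=\min(\varepsilon,T).
$$

By (1), Cauchy–Schwarz and the inequality $1+x\le4e^{x/4}$,

$$
|E[e^{iG}UU']|\le4\,\|U\|_2\|U'\|_2\,e^{-EG^2/4}.
$$

Since $\|X^j_{t-\varepsilon}\|_2\le\varepsilon^H$ for $0\le t\le\tau$, and $\varepsilon^{2H-2}\le\tau^{2H-2}$, we obtain

$$
E|R_\varepsilon(k)|^2\le C\tau^{2H-1}\int_0^\tau e^{-|k|^2\gamma(r)/2}dr
\le C\min\big(\tau^{2H},\ \tau^{2H-1}|k|^{-1/H}\big). \tag{6}
$$

This tends to $0$ with $\varepsilon$. It is also at most $C\langle k\rangle^{1/H-2}$: use the first entry of the minimum if $H\le1/2$ or $|k|\le1$, and the second otherwise. Hence the Proposition holds with $\hat\xi_\varepsilon$ in place of $J_\varepsilon$.

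### Part (a)

The function $\langle k\rangle^{1/H-2}$ is $m_\alpha$-integrable exactly when $\alpha>\alpha_H$. For such $\alpha$, the Proposition gives $\sup_\varepsilon EZ_{\alpha,\varepsilon}<\infty$. By dominated convergence it also gives

$$
E\|\xi_\varepsilon-\xi_\delta\|_{H_2^{-\alpha}}^2
=\int E|\hat\xi_\varepsilon(k)-\hat\xi_\delta(k)|^2\,m_\alpha(dk)\longrightarrow0
\qquad(\varepsilon,\delta\to0).
$$

So $\xi_\varepsilon$ has a limit $\xi$ in $L^2(\Omega;H_2^{-\alpha})$, on the original probability space. Pairing with $\varphi\in H_2^\alpha$ shows that $\xi_\varepsilon(\varphi)\to\xi(\varphi)$ in $L^2(\Omega)$. ∎

### Part (b)

We look at frequencies of order $\varepsilon^{-H}$. Write $a,b,c$ for $a_1,b_1,c_{1,1}$. The function $c$ is the covariance of the stationary process $D_1B$. It is bounded and continuous, and $c(0)>0$.

We also have $|a(u)|\le C|u|$ for all $u$. Near $0$ this holds because $D_1\gamma$ is Lipschitz there. Away from $0$ it follows from the Cauchy–Schwarz bound $|a(u)|\le c(0)^{1/2}|u|^H$. Since $b(u)=-a(-u)$, we get $|a(u)b(u)|\le Cu^2$.

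In (2), take $\delta=\varepsilon$ and $k=\varepsilon^{-H}q$ with $q\ne0$, and substitute $r=\varepsilon u$. By the homogeneity of $\gamma$,

$$
\varepsilon^{1-2H}E|J_\varepsilon(\varepsilon^{-H}q)|^2
=\int_{\mathbb R}(T-\varepsilon|u|)_+\,e^{-|q|^2\gamma(u)}\big(d\,c(u)-|q|^2a(u)b(u)\big)\,du .
$$

By dominated convergence, as $\varepsilon\to0$ this tends to

$$
\sigma(q):=T\int_{\mathbb R}e^{-|q|^2\gamma(u)}\big(d\,c(u)-|q|^2a(u)b(u)\big)\,du .
$$

In particular $\sigma\ge0$. The limit is the same for $\hat\xi_\varepsilon$, because (6) gives $\varepsilon^{1-2H}E|R_\varepsilon|^2\le C\varepsilon$.

Substituting $u=|q|^{-1/H}x$, we find

$$
|q|^{1/H}\sigma(q)\ge T\int_{\mathbb R}e^{-\gamma(x)}\Big(d\,c(|q|^{-1/H}x)-C|q|^{2-2/H}x^2\Big)dx .
$$

Since $H<1$, the right side tends to $Td\,c(0)\int e^{-\gamma}>0$ as $|q|\to\infty$. So $\sigma(q)>0$ for all large $|q|$.

Finally, the change of variables $k=\varepsilon^{-H}q$ gives

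$$
\varepsilon^{2H(\alpha_H-\alpha)}EZ_{\alpha,\varepsilon}
=(2\pi)^{-d}\int_{\mathbb R^d}\frac{\varepsilon^{1-2H}E|\hat\xi_\varepsilon(\varepsilon^{-H}q)|^2}{(\varepsilon^{2H}+|q|^2)^{\alpha}}\,dq .
$$

By Fatou's lemma, its lower limit is at least $(2\pi)^{-d}\int|q|^{-2\alpha}\sigma(q)\,dq>0$. ∎

## 5. Remarks

**1. An exact formula and the endpoint.** Except for the forward case with $H=1/2$, we have $\kappa=0$. Passing to the limit in (2) then gives, for $k\neq0$,

$$
\begin{aligned}
\lim_{\varepsilon\to0}E|\hat\xi_\varepsilon(k)|^2
={}&2d\,\frac{1-e^{-|k|^2T^{2H}/2}}{|k|^2}\\
&+2(d-1)H^2|k|^2\int_0^T(T-r)\,r^{4H-2}e^{-|k|^2r^{2H}/2}\,dr .
\end{aligned}
$$

For $d=1$ this equals $E|(e^{ikX_T}-1)/(ik)|^2$, as the chain rule predicts. In the excluded case $\kappa=1/2$ and the limit is $d\cdot T$, in agreement with the Itô isometry.

For $d\ge2$, the limit is in all cases asymptotic to a positive multiple of $|k|^{1/H-2}$ as $|k|\to\infty$. By Fatou's lemma, $EZ_{\alpha,\varepsilon}\to\infty$ also at $\alpha=\alpha_H$.

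**2. The sign in Step 1.** The March 2007 arXiv version of [1] uses $b_\varepsilon=-a_\varepsilon$ in the symmetric case, so the second Wick term appears there with a plus sign. The correct relation is $b_\varepsilon=a_\varepsilon$. For example, for Brownian motion and $r>\varepsilon$, both equal $1/2$.

The sign does not affect the upper bound in [1], which takes absolute values. The divergence argument in that version does use it, and the proof of (b) above replaces that argument.

## Appendix. The kernel form of the norm

For $\alpha>0$, the kernel of $(1-\Delta)^{-\alpha}$ is

$$
K_\alpha=\frac1{\Gamma(\alpha)}\int_0^\infty u^{\alpha-1}e^{-u}p_u\,du,
\qquad
p_u(x)=(2\pi)^{-d}\int e^{ik\cdot x-u|k|^2}dk>0 .
$$

For a bounded scalar or vector function $Y$ on $[0,T]$, Fubini's theorem gives

$$
\iint p_u(X_t-X_s)\,Y_t\cdot Y_s\,ds\,dt
=(2\pi)^{-d}\int\Big|\int_0^Te^{ik\cdot X_t}Y_t\,dt\Big|^2e^{-u|k|^2}dk .
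$$

Integrating against $u^{\alpha-1}e^{-u}du/\Gamma(\alpha)$ yields

$$
\iint K_\alpha(X_t-X_s)\,Y_t\cdot Y_s\,ds\,dt
=\int\Big|\int_0^Te^{ik\cdot X_t}Y_t\,dt\Big|^2m_\alpha(dk). \tag{7}
$$

For $Y\equiv1$ this step is justified by positivity. For general $Y$ it is justified whenever $\iint K_\alpha(X_t-X_s)\,ds\,dt<\infty$. That is the condition under which [1] introduces $Z_{\alpha,\varepsilon}$, as the left side of (7) with $Y=D_\varepsilon X$. So the two definitions agree.

For $Y\equiv1$, the right side of (7) has expectation

$$
\int\!\int_{-T}^Tw(r)\,dr\,m_\alpha(dk)\le C\int\langle k\rangle^{-1/H}m_\alpha(dk).
$$

The condition therefore holds almost surely for $\alpha>\max\big(0,\frac d2-\frac1{2H}\big)$, and in particular for all $\alpha\ge\alpha_H$.
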